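\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Comments on the Torsion and the Degrees of Freedom\\[1mm]
of Lovelock Gravity in Odd Dimensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
It is often stated that, among the odd-dimensional Lovelock theories with independent vielbein and spin connection, the Chern--Simons theory has the most degrees of freedom, because other couplings overconstrain the torsion. We show that the opposite is true. In every odd dimension $d\ge5$, every Lovelock action which is nonlinear in the curvature and not of Chern--Simons type has an open sector of vacuum solutions with torsion carrying $d(d+1)(d-3)/4$ local degrees of freedom. This includes the (anti) de Sitter gauge theory with vielbein $e=DZ$. In five dimensions it has $15$ degrees of freedom, against $13$ for Chern--Simons gravity and $5$ for the metric theory. We also prove, for every odd $d\ge5$, the rank condition on which the Chern--Simons count rests.
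\end{abstract}

When gravity is treated as a gauge theory, the vielbein and the spin connection are parts of a single connection, and only the field equations can decide whether the torsion vanishes. In the (anti) de Sitter theory \cite{MM} the vielbein is the covariant derivative $DZ$ of a vector of fixed length. Fukuyama \cite{F} explained how this definition leads in four dimensions to zero torsion and two degrees of freedom, and he extended the action to higher dimensions. There it becomes a Lovelock action \cite{L} with fixed coefficients. Neither the torsion nor the number of degrees of freedom was determined for that extension.

Two counts are available in $d=2n+1\ge5$ dimensions. If the torsion is set to zero by hand, Lovelock gravity generically has $d(d-3)/2$ degrees of freedom \cite{TeZ,DDMM}. For the Chern--Simons (CS) couplings \cite{Ch}, Ba\~nados, Garay and Henneaux \cite{BGH} obtained $nN-N-n$, with $N=d(d+1)/2$, under a rank condition. For gravity they verified this condition in $d=5$. The formula is quoted for all odd $d$ \cite{Z}, but we know of no verification beyond five dimensions.

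For the remaining couplings the accepted view goes back to Troncoso and Zanelli \cite{TrZ}, and it is still in use \cite{CDGG}. It holds that the covariant derivative of the field equations puts additional conditions on the torsion, so that the CS couplings maximize the number of degrees of freedom. In line with this, the exact solutions with torsion found in \cite{CGW,CS} require another special tuning of the couplings.

Let us first see why this argument does not remove any degree of freedom. Introduce generators $\theta_a$, $a=1,\dots,d$, which anticommute with one another and with one-forms, and put
\begin{equation}
e=e^a\theta_a,\qquad T=De=T^a\theta_a,\qquad R=\tfrac12R^{ab}\theta_a\theta_b .
\end{equation}
Here $e$ and $R$ are even and $T$ is odd. A Lovelock Lagrangian is the coefficient of $\theta_1\cdots\theta_d$ in a polynomial $P=\sum_jc_jR^je^{d-2j}$. We denote partial derivatives of such polynomials by subscripts, and define a polynomial $q$ of degree at most $n$ by
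\begin{equation}
Q(R,e)=P_e=\sum_jq_jR^je^{2n-2j},\qquad q(\lambda)=\sum_jq_j\lambda^j .
\end{equation}
Variation of $e$ and of the spin connection $\omega$ gives
\begin{equation}
Q=0,\qquad TQ_R=0. \label{eom}
\end{equation}
Einstein gravity has $\deg q=1$. The CS theories of the de Sitter, anti de Sitter and Poincar\'e groups have $q\propto(\lambda-\lambda_0)^n$. The action $\int\epsilon\,Z\,DZ\,{\cal R}^n$, with $\cal R$ the (anti) de Sitter curvature, is written out in \cite{F} for $n=2$. In the gauge where $Z$ is constant it has $P\propto e(R-\lambda_0e^2)^n$ with $\lambda_0\ne0$, so
\begin{equation}
q\propto(\lambda-\lambda_0)^{n-1}\bigl(\lambda-(2n+1)\lambda_0\bigr). \label{fuk}
\end{equation}
It is therefore not a CS action.

The additional condition of \cite{TrZ} is $DQ=TQ_e=0$. However, $TQ$ is a $(d+1)$-form and vanishes identically. Contracting it with a vector $\zeta$ gives the first of the identities
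\begin{equation}
(DQ)\,\iota_\zeta e=(\iota_\zeta T)\,Q-TQ_R\,\iota_\zeta R,\qquad
D(TQ_R)=-e_b\,\frac{\partial Q}{\partial\theta_b}. \label{noether}
\end{equation}
The second follows from $DT^a=R^{ab}e_b$, $T^2=0$ and $e_be^b=0$. These are the familiar Noether identities for diffeomorphisms and Lorentz transformations (see e.g.\ \cite{MRD}). For an invertible vielbein, the first shows that $TQ_e=0$ is an algebraic consequence of (\ref{eom}). It is not a further equation.

What, then, is the correct number? As in \cite{BGH}, we mean by the number $\cal N$ of degrees of freedom half the number of arbitrary functions of $d-1$ variables in the solutions modulo gauge transformations. We state the answer before deriving it. The constraints and the matrix $\Omega$ are defined in (\ref{split}) and (\ref{Omega}).

\begin{quote}\it
Let $d=2n+1\ge5$ and $\deg q\ge2$.

{\rm(A)} If $q$ is not a multiple of any $(\lambda-\lambda_0)^n$, then $\Omega$ is invertible on a nonempty open set of solutions of the constraints. The local analytic solutions of (\ref{eom}) with invertible vielbein and data in this set have nonzero torsion. Modulo diffeomorphisms and Lorentz transformations they are parametrized by $N(d-3)$ arbitrary functions of $d-1$ variables, together with functions of fewer variables. Thus
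\begin{equation}
{\cal N}=\tfrac14\,d(d+1)(d-3). \label{count}
\end{equation}
{\rm(B)} If $q\propto(\lambda-\lambda_0)^n$, the rank condition of \cite{BGH} holds at a point where the constraints are independent. Thus the generic sector has ${\cal N}=\frac14d(d+1)(d-3)-n$.
\end{quote}

We first reduce both statements to linear algebra. Add one more generator $\theta_*$ and put $F=R+T\theta_*$. Since $Q(F,e)=Q(R,e)+TQ_R\theta_*$, the equations (\ref{eom}) combine into $Q(F,e)=0$. From now on $Q$ has the arguments $(F,e)$.

Let $m=2n$, and use coordinates $x^1,\dots,x^m$, $x^d=t$. Let $W$ be the tangent space of a slice of constant $t$, and $U$ the span of the $m+2$ generators. Write $\Lambda^{a,b}=\Lambda^aW^*\otimes\Lambda^bU$, so that $\dim\Lambda^{0,2}=N$, and let $[\,\cdot\,]$ be the coefficient of a fixed generator of $\Lambda^{m,m+2}$. The field equations split into $N$ constraints and $mN$ evolution equations,
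\begin{equation}
K\equiv Q|_W=0,\qquad G\,\iota_tF=-Q_e|_W\,\iota_te,\qquad G\equiv Q_F|_W . \label{split}
\end{equation}
The coefficient of the velocities is the antisymmetric form
\begin{equation}
\Omega(v,v')=[vv'G],\qquad v,v'\in\Lambda^{1,2}. \label{Omega}
\end{equation}
The Minkowski metric does not enter $K$ or $\Omega$, which are covariant under $GL(W)\times GL(U)$. Hence any $F\in\Lambda^{2,2}$ and any $e\in\Lambda^{1,1}$ of rank $m$ are admissible data at a point: a change of basis makes $e=\sum_{i\le m}dx^i\theta_i$. Also, replacing $F$ by $F-\lambda_0e^2$ merely translates $q$.

For the CS couplings, this shifted $F$ is the gauge curvature and $\Omega$ is the symplectic matrix of \cite{BGH}. The result of that paper which we use is the following. Suppose that at some solution of $K=0$ the vectors $\iota_\zeta F$, $\zeta\in W$, span a space of dimension $2n$ which is the whole kernel of $\Omega$. Then ${\cal N}=nN-N-n$ on the open set of such solutions. This is the rank condition in (B). The independence of the constraints is a separate requirement, stressed in \cite{MTZ}.

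Now suppose that $\Omega$ is invertible at a solution of $K=0$. We show that the rest of (A) follows. If $T|_W$ vanished, $G$ would not contain $\theta_*$. The $v$ without $\theta_*$ would then form an isotropic subspace of dimension $md(d-1)/2>mN/2$, which is impossible. So the torsion is nonzero.

Next, invertibility makes $\chi\mapsto dx^m\chi\,G$ injective on $\Lambda^{0,2}$. Its transpose $v\mapsto dx^m v\,G$ therefore maps $\Lambda^{1,2}$ onto $\Lambda^{m,m}$. This is the variation of $K$ under $\delta F=dx^mv$. Hence the constraints, which are affine in the components $F_{mj}$, are independent and can be solved for $N$ of these components.

To fix the gauge, choose a point and an orthonormal frame there, with the last leg timelike. Transport the frame a parameter distance $x^1$ along the autoparallel of its first leg, then $x^2$ along that of its second leg, and so on up to $t$. In the resulting coordinates and frame,
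\begin{equation}
e^a_\mu=\delta^a_\mu,\quad\omega_\mu^{ab}=0\qquad\mbox{where}\quad x^{\mu+1}=\dots=x^d=0. \label{gauge}
\end{equation}
Conversely, (\ref{gauge}) says that the coordinates and the frame are the ones so constructed. Only the finite-dimensional choice of the starting frame is left.

Write ${\cal A}_\mu=(e_\mu,\omega_\mu)$, which has $N$ components. By (\ref{gauge}), ${\cal A}_t$ is fixed everywhere and ${\cal A}_m$ is fixed at $t=0$. The initial data are the $N(m-1)$ functions ${\cal A}_1,\dots,{\cal A}_{m-1}$, which (\ref{gauge}) restricts only on $x^m=0$. At the origin $F_{ji}=\partial_j{\cal A}_i$ for $i<j$, and these numbers are not restricted by (\ref{gauge}).

On the initial slice $F_{mj}$ equals $\partial_m{\cal A}_j$ plus terms without derivatives. So $K=0$ is a Cauchy--Kovalevskaya system in $x^m$ for $N$ of the data. It has a unique analytic solution once we give their values on $x^m=0$ and the other $N(m-2)$ functions. The latter are arbitrary, apart from (\ref{gauge}) on $x^m=0$ and an open condition at the origin.

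Since $\Omega$ is invertible, the evolution equations are a Cauchy--Kovalevskaya system in $t$ for ${\cal A}_1,\dots,{\cal A}_m$. Along its unique analytic solution, $Q$ has no $dt$ component. Then (\ref{noether}) expresses $\partial_tK$ as a homogeneous linear function of $K$, and $K$ remains zero. We have obtained every analytic solution in the gauge (\ref{gauge}) with data near the given point, each exactly once, in terms of $N(m-2)=N(d-3)$ functions of $m$ variables. This gives (\ref{count}).

It remains to find, for each $q$, one solution of $K=0$ at which $\Omega$ has the required rank. Take bases $\xi_i,\bar\xi_i$ of $W^*$ and $\psi_r,\bar\psi_r$ of $U$, where $i,j,l$ run over $1,\dots,n$ and $r,s$ over $0,\dots,n$. The commuting elements
\begin{equation}
X_i=\xi_i\bar\xi_i,\qquad Y_r=\bar\psi_r\psi_r,\qquad E_i=\xi_i\bar\psi_i+\psi_i\bar\xi_i
\end{equation}
obey $X_i^2=Y_r^2=X_iE_i=Y_iE_i=0$ and $E_i^2=2X_iY_i$. We normalize $[\prod X_i\prod Y_r]=1$.

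We begin with five dimensions, where a shift and a rescaling give $Q=F^2+ce^4$. Let $f_0,f_1,f_2$ be the standard self-dual two-forms on $W=\mathbb R^4$, with $f_rf_s=2\delta_{rs}X_1X_2$. The constraints are solved by
\begin{equation}
e=E_1+E_2,\qquad F=f_0Y_0+f_1Y_1+(f_2-6cf_1)Y_2 .
\end{equation}
For $c=0$ this is a point of the kind used in \cite{BGH}. A null vector obeys $Fv=0$. Its components mixing two different pairs $(\psi_r,\bar\psi_r)$ vanish, because each of the three two-forms in $F$ is nondegenerate. So $v=\sum u_rY_r$. The maps $I_ru=*(f_ru)$ are anticommuting complex structures on one-forms. With $I'=I_2-6cI_1$ the equations are
\begin{equation}
I_0u_1+I_1u_0=0,\qquad I_0u_2+I'u_0=0,\qquad I_1u_2+I'u_1=0 .
\end{equation}
The first two determine $u_1$ and $u_2$, and the third becomes $12c\,I_0u_0=0$. Thus $\Omega$ is invertible if $c\ne0$. If $c=0$, its kernel is spanned by the four independent vectors $\iota_\zeta F$.

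For $n\ge3$ we take $F$ and $e$ to be polynomials in $X_i,Y_r,E_i$. They are invariant under $SL(2)^{n+1}$, whose $r$th factor acts on the doublets with label $r$. The constraints then reduce to $[Y_rK]=0$, and $\Omega$ is determined by the numbers
\begin{equation}
g^i_{rs}=[X_iY_rY_sG],\qquad h^{ij}_r=\tfrac14[E_iE_jY_rG]\quad(i\ne j).
\end{equation}
Note that $g^i_{rr}=h^{ij}_i=h^{ij}_j=0$. By Schur's lemma $\Omega$ has one block for each type of irreducible representation. The block is found by pairing the highest weight vectors with their barred partners. Inside the bracket we have $\xi_i\bar\xi_i=X_i$ and $\psi_r\bar\psi_r=-Y_r$, while $\xi_i\bar\psi_i$ and $\psi_i\bar\xi_i$ may be replaced by $E_i/2$. Up to nonzero overall factors, the blocks are as follows.
\begin{itemize}
\item[(a)] On $\xi_i\psi_j\psi_l,\ \psi_i\xi_j\psi_l,\ \psi_i\psi_j\xi_l$ ($i<j<l$): the diagonal entries are $g^i_{jl},g^j_{il},g^l_{ij}$, and the $(12),(13),(23)$ entries are $-h^{ij}_l,-h^{il}_j,-h^{jl}_i$.
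\item[(b)] On $\xi_i\psi_j\psi_0,\ \psi_i\xi_j\psi_0$ ($i<j$): diagonal $g^i_{j0},g^j_{i0}$, off-diagonal $-h^{ij}_0$.
\item[(c)] On $\xi_i\psi_i\psi_r$ ($r\ne i$): the number $g^i_{ir}$.
\item[(d)] On $E_1\psi_0,\dots,E_n\psi_0$: diagonal $g^i_{i0}$, off-diagonal $2h^{ij}_0$.
\item[(e)] For each $i$, on $\sum_rA_r\xi_iY_r+\frac12\sum_{j\ne i}B_j\psi_iE_j$: the quadratic form
\begin{equation}
\sum_{r,s}g^i_{rs}A_rA_s+2\sum_{r,j}h^{ij}_rA_rB_j-\sum_{j\ne l}h^{jl}_iB_jB_l-\frac12\sum_jg^j_{ij}B_j^2 . \label{blocke}
\end{equation}
\end{itemize}
The representations have dimensions $8,8,6,2,2$. The list is complete, since $24\binom n3+16\binom n2+6n^2+2n+4n^2=mN$.

Consider first the CS theory, $Q=F^n/n!$. Put
\begin{gather}
F_*=\sum_iX_i\,(a_iY_0+b_iY_1+Y_2+\dots+Y_n), \label{Fstar}\\
a=(1,\dots,1,2,-n),\qquad b=\bigl(n+2,\dots,n+2,-(n+1)(n-2),-(n-2)\bigr).\nonumber
\end{gather}
The constraints are the maximal permanents of the coefficient matrix. (Matrices of this shape with vanishing maximal permanents appear in the work of Kirkup \cite{K}.) They are multiples of $\sum a_i$, $\sum b_i$ and $\sum_{i\ne j}a_ib_j$, and they vanish because $\sum a_i=\sum b_i=\sum a_ib_i=0$. All $h^{ij}_r$ are zero, and for distinct $r,s\ge2$
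\begin{equation}
\begin{aligned}
g^i_{01}&=(n-1)!,& g^i_{0r}&=-(n-2)!\,b_i,\\
g^i_{1r}&=-(n-2)!\,a_i,\qquad& g^i_{rs}&=2(n-3)!\,a_ib_i .
\end{aligned}
\end{equation}
None of these vanishes. So the blocks (a)--(d) and the $B$ part of (e) are invertible.

The matrix $g^i$ acts as the nonzero scalar $-2(n-3)!\,a_ib_i$ on the vectors with $A_0=A_1=\sum A_r=0$. On the three-dimensional orthogonal complement it has rank at least two, because $g^i_{00}=g^i_{11}=0\ne g^i_{01}$. Hence $\dim\ker\Omega\le2n$. The $2n$ vectors $\iota_\zeta F_*$ are independent, and they are null since $G\,\iota_\zeta F_*=\iota_\zeta K=0$. This proves the rank condition.

If the constraints were dependent, some nonzero $\chi\in\Lambda^{0,2}$ would obey $\chi G=0$. Then $W^*\otimes\chi$ would be the whole kernel, and $F$ would be the product of a two-form with $\chi$. This is false both for (\ref{Fstar}) and for the five-dimensional point. So (B) is proved.

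Next let $\deg q=n\ge3$, with $q$ not of CS type. After a shift and a rescaling,
\begin{equation}
Q=F^n+c\,F^{n-1-\nu}e^{2\nu+2}+(\mbox{higher powers of }e),\qquad c\ne0,\quad1\le\nu\le n-1 .
\end{equation}
Take $e=\delta\,e_*$ with $e_*=\sum\tau_iE_i$ and $\delta$ small, and put $\varepsilon=\delta^{2\nu+2}$. The CS constraints are independent at $F_*$, so the implicit function theorem gives a solution $F=F_*+O(\varepsilon)$ of $K=0$. From $\iota_\zeta K=0$ we get
\begin{equation}
G\,\iota_\zeta F=-Q_e\,\iota_\zeta e=O(\varepsilon). \label{almost}
\end{equation}
Combining this with the contraction of the vanishing $(m+1)$-form $F_*^{n-\nu}e_*^{2\nu+1}$, we find
\begin{equation}
\Omega(\iota_{\zeta'}F,\iota_\zeta F)=\varepsilon c\,\frac{(2\nu+2)(2\nu+1)}{n-\nu}\,
[F_*^{n-\nu}e_*^{2\nu}\,\iota_{\zeta'}e_*\,\iota_\zeta e_*]+o(\varepsilon). \label{lift}
\end{equation}
On a fixed complement of the vectors $\iota_\zeta F_*$, the form $\Omega$ stays invertible as $\varepsilon\to0$. By (\ref{almost}), eliminating this complement changes (\ref{lift}) only by $O(\varepsilon^2)$. It is therefore enough that the bracket in (\ref{lift}) be a nondegenerate two-form on $W$.

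By invariance this two-form is $\pm\sum_i\tau_i^2\,[Y_iF_*^{n-\nu}e_*^{2\nu}]\,X_i$. For given $i$, choose $S\subset\{1,\dots,n\}$ with $|S|=\nu$, $i\notin S$ and $1\in S\cup\{i\}$. The coefficient of $\prod_{j\in S}\tau_j^2$ in $[Y_iF_*^{n-\nu}e_*^{2\nu}]$ is a positive multiple of $\sum_{j\notin S}a_j$. It is nonzero, since no nonempty proper subset of the $a_j$ sums to zero. Thus generic nonzero $\tau_i$ and small $\delta\ne0$ make $\Omega$ invertible. This proves (A) for $\deg q=n$, and in particular for (\ref{fuk}).

The last case is $\deg q=p$ with $2\le p<n$. As $\delta\to0$, $\delta^pQ(F/\delta,e)$ tends to a multiple of
\begin{equation}
Q=F^pe^w,\qquad w=m-2p\ge2. \label{pure}
\end{equation}
The constraints are independent wherever $\Omega$ is invertible, so such a solution persists under small changes of the couplings. We may therefore assume (\ref{pure}).

Put $k=n-1\ge2$. In the rest of the proof the labels $i,j,l$ of the pairs are distinct and at most $k$, and $X,Y,E$ are the sums of $X_i,Y_i,E_i$ over $1\le i\le k$. We take $e=E+E_n$ and $F=F_0+F_1$, where
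\begin{equation}
F_0=E^2+2\rho EE_n+\kappa E_n^2,\qquad F_1=XY_0+X_n(Y+cY_0)+\varepsilon XY .
\end{equation}
Write $E^{[\nu]}=E^\nu/\nu!$. This is the part of form degree $\nu$ in $\prod_{i\le k}(1+E_i+X_iY_i)$. The $\nu$th derivative of $Q$ with respect to $F$, evaluated at $F_0$, is
\begin{equation}
\alpha_\nu E^{[m-2\nu]}+\beta_\nu E^{[m-2\nu-1]}E_n+\gamma_\nu E^{[m-2\nu-2]}X_nY_n .
\end{equation}
The coefficients vanish for $\nu>p$. For $u=p-\nu\ge0$ the binomial theorem gives
\begin{equation}
\begin{aligned}
\alpha_\nu&=\tfrac{p!}{u!}\,(m-2\nu)!,\qquad
\beta_\nu=\tfrac{p!}{u!}\,(m-2\nu-1)!\,(w+2u\rho),\\
\gamma_\nu&=\tfrac{p!}{u!}\,(m-2\nu-2)!\,\bigl\{w(w-1)+4u(u-1)\rho^2+2u(\kappa+2w\rho)\bigr\}.
\end{aligned} \label{abc}
\end{equation}
Expanding in $F_1$, we obtain the constraints
\begin{equation}
\begin{gathered}
{}[Y_0K]=\gamma_0+O(\varepsilon),\qquad [Y_nK]=c\alpha_1+k\alpha_2+O(\varepsilon),\\
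[Y_iK]=\gamma_1+2(k-1)\varepsilon\gamma_2+O(\varepsilon^2).
\end{gathered} \label{cons}
\end{equation}
At $\varepsilon=0$ we solve them by making the braces in (\ref{abc}) equal to $4\rho^2(u-p)(u-p+1)$. This fixes $\kappa$ once we take
\begin{equation}
\rho=-\frac12\sqrt{\frac{w(w-1)}{p(p-1)}},\qquad c=-\frac{k\alpha_2}{\alpha_1}.
\end{equation}
The braces for $u=p$ and $u=p-1$ are affine in $\rho^2$ and $\kappa+2w\rho$, with Jacobian $8p(p-1)\ne0$. So the solution $(\rho,\kappa,c)$ continues analytically to small $\varepsilon$.

At $\varepsilon=0$ we have $2(p-1)|\rho|<w$, so $\beta_1$ and $\beta_2$ are positive, as are $\alpha_1$ and $\alpha_2$. Moreover, (\ref{abc}) gives
\begin{gather}
\gamma_2=\frac{4\rho^2\alpha_2}{(k-1)(2k-3)}>0,\qquad
(k-1)\alpha_1\beta_2-k\alpha_2\beta_1=-\rho\,\alpha_1\alpha_2>0, \label{id1}\\
\sigma\equiv(k-1)\alpha_3-\frac{k\alpha_2^2}{\alpha_1}=-\frac{(w-1)\,\alpha_2}{2(2k-1)(2k-3)}<0 . \label{id2}
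\end{gather}
At $\varepsilon=0$ we also have $\frac12F_1^2=X_nXYY_0$ and $F_1^3=0$. The expansion of $G$ then yields, up to $O(\varepsilon)$,
\begin{equation}
\begin{gathered}
g^n_{n0}=\alpha_1,\quad g^n_{ni}=g^i_{n0}=\alpha_2,\quad g^i_{nj}=\alpha_3,\quad
g^i_{in}=\sigma,\quad h^{ij}_n=\sigma-\alpha_3,\\
h^{in}_0=\beta_1,\quad h^{in}_j=\beta_2,\quad g^i_{ij}=h^{ij}_l=\gamma_2,\quad
g^n_{i0}=g^n_{ij}=g^i_{jl}=0 .
\end{gathered}
\end{equation}
The three remaining entries come from the terms $(\gamma_1E^{[2k-2]}+\varepsilon\gamma_2XYE^{[2k-4]})X_nY_n$ of $G$. Using (\ref{cons}) for $\gamma_1$, we find
\begin{equation}
(g^i_{i0},\ g^i_{j0},\ h^{ij}_0)=\varepsilon\gamma_2\,(1-k,\ 1,\ -k)+O(\varepsilon^2).
\end{equation}

We now check every block to leading order in $\varepsilon\ne0$. The determinants of type (a) are $-2\gamma_2^3$ for $(i,j,l)$ and $-2\beta_2^2\sigma$ for $(i,j,n)$. Those of type (b) are $(1-k^2)\varepsilon^2\gamma_2^2$ for $(i,j)$ and $-\beta_1^2$ for $(i,n)$. The numbers (c) are all nonzero.

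Permutation symmetry splits the block (d) in two. On vectors supported on $1,\dots,k$ with zero sum, it is $g^i_{i0}-2h^{ij}_0=(k+1)\varepsilon\gamma_2$. On the span of $E\psi_0$ and $E_n\psi_0$ its determinant is $-4k^2\beta_1^2$.

The blocks (e) split in the same way, and they are invertible already at $\varepsilon=0$. When the $A_j$ and the $B_j$ have zero sum, (\ref{blocke}) has no $AA$ term. Its mixed term is $-2\beta_2\sum A_jB_j$ in the block $n$ and $-2\gamma_2\sum A_jB_j$ in the block $i$. These parts are therefore nondegenerate.

On the complementary part all $A_j$ are equal and all $B_j$ are equal. Let $A$ and $B$ be their sums. In the block $n$ the plane $(A_0,A)$ is isotropic, and it is paired with $(A_n,B)$ by the matrix
\[
\begin{pmatrix}\alpha_1&\beta_1\\ \alpha_2&\frac{k-1}{k}\beta_2\end{pmatrix},
\]
which is invertible by (\ref{id1}). In the block $i$ the form (\ref{blocke}) is
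\begin{multline}
2A_0(\alpha_2A_n+\beta_1B_n)+2A_i(\sigma A_n+\gamma_2A)+2\alpha_3A_nA+2\beta_2(A-B)B_n\\
+2(\sigma-\alpha_3)A_nB+2\,\frac{k-2}{k-1}\gamma_2AB-\frac{2k-3}{2k-2}\gamma_2B^2-\frac12\alpha_2B_n^2 .
\end{multline}
Here $A_0$ and $A_i$ are Lagrange multipliers which eliminate $B_n$ and $A$. With $\eta=\alpha_2\beta_2/\beta_1-\alpha_3$, what is left is
\begin{equation}
\Bigl(\frac{2\sigma\eta}{\gamma_2}-\frac{\alpha_2^3}{2\beta_1^2}\Bigr)A_n^2
+2\Bigl(\eta+\frac{\sigma}{k-1}\Bigr)A_nB-\frac{2k-3}{2k-2}\gamma_2B^2 . \label{binary}
\end{equation}
By (\ref{id1}) and (\ref{id2}), $(k-1)\eta+\sigma=-\rho\alpha_2^2/\beta_1>0$, and hence $\eta>0$. Insert this relation and the value of $\gamma_2$ into the determinant of (\ref{binary}). The two terms proportional to $\rho^2\alpha_2^4/\beta_1^2$ cancel, and the determinant is
\[
-\frac{2k-3}{k-1}\,\sigma\eta\ne0 .
\]
So $\Omega$ is invertible for small $\varepsilon\ne0$. This completes the proof of (A).

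The sector found in (A) is generic in the following sense. For fixed $e$, consider all solutions of $K=0$ at which the constraints can be solved for $N$ of the $F_{mj}$. They form an affine bundle over a Zariski open set of the other components of $F$. The polynomial $\det\Omega$ does not vanish identically on this bundle, so it is nonzero on a dense open subset.

The first few values of $\cal N$ are
\[
\begin{array}{l|cccc}
d&5&7&9&11\\ \hline
\mbox{torsion set to zero}&5&14&27&44\\
\mbox{Chern--Simons}&13&53&131&259\\
\mbox{every other $q$ with $\deg q\ge2$}&15&56&135&264
\end{array}
\]
Thus no tuning of the couplings is needed for vacuum solutions with torsion. The CS theory, with its larger gauge symmetry, has the smallest generic count among the nonlinear Lovelock theories. For the theory with $e=DZ$, the four-dimensional conclusion of \cite{F} that the torsion vanishes fails in every odd dimension above four, and the number of degrees of freedom is $(d+1)/2$ times that of the metric theory.

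We close with the limits of the result. It is local and concerns analytic solutions, and it says nothing about hyperbolicity or the sign of the energy of the new modes. Torsion-free data always have degenerate $\Omega$, so there is no conflict with \cite{TeZ}. In even dimensions, our passage from an invertible $\Omega$ to (\ref{count}) remains valid, but the examples do not carry over. For $d\equiv2$ mod $4$ the size $(d-1)N$ of $\Omega$ is odd, so it can never be invertible. We have not determined the count for even $d\ge6$.

\end{document}
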